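\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\Igu}{\operatorname{Igu}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\AVOR}{\cA_4^{\Vor}}
\newcommand{\AIGU}{\cA_4^{\Igu}}
\newcommand{\DIGU}{D_4^{\Igu}}

\begin{document}

\title{The nef cones of the Igusa and Voronoi compactifications
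of $\cA_4$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Principally polarised complex abelian varieties of dimension $g$ are
parametrised by $\cA_g=\Symp(2g,\ZZ)\backslash\HH_g$. Every admissible
decomposition of the cone of positive quadratic forms gives a toroidal
compactification of this space. Genus~$4$ is the first in which Igusa's
decomposition and the second Voronoi decomposition give different
results: there is a birational morphism $\AVOR\to\AIGU$ contracting a
divisor~$E$.

Following Hulek's work on $g=2$ and $g=3$ in~\cite{Hu}, Hulek and
Sankaran~\cite{HS} determined the nef cones of $\AIGU$ and $\AVOR$. We
give a new proof of their result, Theorem~\ref{main} below. The original
proof fibres the boundary over the compactification in genus~$3$ and
argues by induction. It treats curves separately according to the Satake
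stratum over which they lie and the number of boundary divisors that
contain them, and it estimates one integral by computer.
Shepherd-Barron~\cite{SB} later found the nef cone of the perfect cone
compactification for every $g$, using torus actions and another
induction. That gives a second proof for $\AIGU$, but it does not
cover~$\AVOR$, for which we know of no proof other than~\cite{HS}.

Our proof uses no induction, and one argument deals with all curves.
For each Satake stratum we write down a plurisubharmonic function on
$\HH_g$, in formula~\eqref{u}, which behaves like the logarithm of the
absolute value of a modular form with no zeros over that stratum. This
reduces nefness to an inequality between functions of a quadratic form
(Theorem~\ref{criterion}). For forms of rank one the inequality is
$\int_{-1/2}^{1/2}x^2\,dx=\frac1{12}$, and this already gives
Shepherd-Barron's nefness theorem over~$\CC$. For $\AVOR$ there is one
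more form to check, and the inequality of the arithmetic and geometric
means disposes of it. The method is analytic, so unlike~\cite{SB} it says
nothing about positive characteristic.

Several ingredients are borrowed. The first term of~\eqref{u} is a
continuous version of Weissauer's products of theta constants~\cite{We},
which are also the main tool in \cite{Hu} and~\cite{HS}. This integral is
familiar in Arakelov theory~\cite{Au}, and its degeneration was studied
by Wilms~\cite{Wi}. The function $I_N$ below is the tropical moment of
de~Jong and Shokrieh~\cite{dJS}, whose height formula over function
fields contains the case of curves that meet~$\cA_g$. The second term
of~\eqref{u} is built from the map that presents $\HH_g$ as a Siegel
domain of the third kind~\cite{AMRT}. What appears to be new is the use
of the sum of the two terms to handle curves in the boundary. For the
necessity of the inequalities we test on the same kinds of curve
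as~\cite{HS}. No result proved in \cite{Hu}, \cite{HS}, \cite{SB},
\cite{We} or \cite{dJS} is assumed.

Section~\ref{toroidal} recalls the standard facts that we use and states
the theorem. Section~\ref{criterionsection} proves the criterion for
nefness, for all~$g$. Section~\ref{fan} contains the calculations with
the Voronoi fan for $g=4$, and Section~\ref{mainsection} puts the pieces
together.

\section{Toroidal compactifications and their divisors}\label{toroidal}

We identify quadratic forms on $\RR^g$ with symmetric matrices, and write
$q\ge q'$ if $q-q'$ is positive semidefinite. Let $\MM$ be the lattice of
integral symmetric matrices and $\LL$ the lattice of integral linear
forms on~$\ZZ^g$. The squares $\ell^2$, $\ell\in\LL$, span the convex
cone $\Omega$ of positive semidefinite forms with rational kernel. A
\emph{translate} always means a translate under $\GL(g,\ZZ)$.

An admissible fan $\Sigma$ is a $\GL(g,\ZZ)$-invariant decomposition of
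$\Omega$ into rational polyhedral cones, with finitely many orbits. It is
basic if each cone is spanned by part of a basis of~$\MM$. It defines a
compactification $X=\cA_g^\Sigma$, which maps to the Satake
compactification $\cA_g\amalg\dots\amalg\cA_0$. Let $X_h\subset X$ be the
inverse image of~$\cA_h$. The $\QQ$-line bundle $L$ of modular forms of
weight~$1$ is ample on the Satake compactification, and so nef on~$X$.

We recall how $X$ is constructed: see \cite[Chapter~III]{AMRT} or
\cite[\S7]{Na}. The quotient $\HH_g/\MM$ is open in the torus
$(\MM\otimes\CC)/\MM$. Let $U$ be the interior of its closure in the
torus embedding defined by~$\Sigma$, and let $U_\sigma$ be the part of
$U$ in the affine chart of a cone~$\sigma$. The points of $U$ are the
limits
\[
x=\lim_{t\to+\infty}(\tau+itq),\qquad \tau\in\HH_g,\quad q\in\Omega .
\]
The lattice $\ZZ^g\cap\ker q$ depends only on the torus orbit of~$x$. We
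call it the \emph{kernel} of~$x$.

\begin{itemize}
\item[(T1)] The map $\HH_g/\MM\to\cA_g$ extends to a
$\GL(g,\ZZ)$-invariant surjection $p\colon U\to X$, which sends points
with kernel of rank $h$ to~$X_h$. Every irreducible complete curve in $X$
is the image of a map $f\colon C\to X$, with $C$ a compact Riemann
surface, that lifts to $U$ near every point of~$C$.
\end{itemize}

For the last statement, normalise a curve lying over the given one in the
level~$3$ cover of~$X$. At level~$3$ the analogues of $p$ at the various
cusps are local isomorphisms, and their domains map to~$U$.

For $\gamma=\left(\begin{smallmatrix}\gamma_{11}&\gamma_{12}\\
\gamma_{21}&\gamma_{22}\end{smallmatrix}\right)\in\Symp(2g,\ZZ)$ put
$J(\gamma,\tau)=\gamma_{21}\tau+\gamma_{22}$. Fix $0\le h\le g$, let
$N_h=\ZZ^h\times 0\subset\ZZ^g$, and write $\tau'\in\HH_h$ for the upper
left block of~$\tau$. The stabiliser $P_h$ of the standard boundary
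component $\HH_h$ consists of the $\gamma$ whose last $g-h$ rows vanish
outside the last $g-h$ columns. Such a $\gamma$ determines
$\gamma'\in\Symp(2h,\ZZ)$ and $V\in\GL(g-h,\ZZ)$ with
\begin{equation}\label{parabolic}
(\gamma\tau)'=\gamma'\tau',\qquad
J(\gamma,\tau)=\begin{pmatrix}J(\gamma',\tau')&*\\0&V\end{pmatrix}.
\end{equation}
Let $\MM_h\subset\MM$ consist of the forms whose kernel contains~$N_h$,
and let $W_h$ be the partial compactification of $\HH_g/\MM_h$ given by
the cones of $\Sigma$ in $\MM_h\otimes\RR$.

\begin{itemize}
\item[(T2)] The action of $P_h$ extends to~$W_h$. The natural map
$W_h\to U$ is a local isomorphism whose image contains all points with
kernel~$N_h$. Two points of $W_h$ lying over such points have the same
image in $X$ if and only if they are $P_h$-equivalent.
\end{itemize}

A \emph{support function} is a $\GL(g,\ZZ)$-invariant function
$\psi\colon\Omega\to\RR$ that is linear on each cone of~$\Sigma$. For a
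maximal cone $\sigma$, let $\psi_\sigma$ be the linear function that
agrees with $\psi$ on~$\sigma$. Then $\psi$ is concave if and only if
$\psi\le\psi_\sigma$ for all~$\sigma$. Let $D_\psi$ be the boundary
divisor on $X$ whose pullback to $U$ has multiplicity $\psi(q)$ along the
divisor of the ray with primitive generator~$q$. If $\psi$ is rational on
integral forms, then $D_\psi$ is $\QQ$-Cartier, with equation
$\exp(2\pi i\psi_\sigma(\tau))$ on~$U_\sigma$. The formation of $D_\psi$
commutes with pullback under refinement of~$\Sigma$.

Now let $g=4$. Let $\cT$ be the set of linear functions
$T\colon\MM\to\ZZ$ such that $\ell\mapsto T(\ell^2)$ is positive
definite. Under the trace pairing these are the positive definite
half-integral matrices. The maximal cones of Igusa's fan $\Igu(4)$ are by
definition the domains of linearity of the concave function
\[
\mu(q)=\min_{T\in\cT}T(q).
\]
We use the following classical description of $\Igu(4)$ and of the second
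Voronoi fan $\Vor(4)$: see \cite{Vo}, \cite{Ig1}, \cite{ER}.

\begin{itemize}
\item[(V1)] Up to translation $\Igu(4)$ has two maximal cones. They are
spanned by the squares of the roots, when $\LL$ is identified with the
root lattice $\mathsf A_4$ or $\mathsf D_4$ respectively.
\end{itemize}

We fix the second identification, so that
$\LL=\{\sum a_iy_i\mid a_i\in\ZZ,\ \sum a_i\text{ even}\}$, where
$y_1,\dots,y_4$ are orthonormal for an inner product $(\ ,\ )$. Let $\Pi$
be the cone spanned by the twelve forms $(y_i\pm y_j)^2$, $i<j$. Their
sum is $3e$, where
\[
e=2(y_1^2+y_2^2+y_3^2+y_4^2)
=(y_1+y_2)^2+(y_1-y_2)^2+(y_3+y_4)^2+(y_3-y_4)^2 .
\]
The lattice $\ZZ^4$ dual to $\LL$ has covolume $\frac12$ in the
coordinates~$y_i$, so $e$ has determinant $4$ on~$\ZZ^4$. In particular
$e$ is primitive in~$\MM$.

\begin{itemize}
\item[(V2)] $\Vor(4)$ is obtained from $\Igu(4)$ by subdividing $\Pi$
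into the cones spanned by $e$ and a facet of~$\Pi$, and likewise for the
translates of~$\Pi$. It is basic.
\end{itemize}

Define $T_0\in\cT$ by $T_0(\ell^2)=\frac12(\ell,\ell)$. It takes the least
possible value, namely~$1$, on every generator of~$\Pi$, so $\mu=T_0$
on~$\Pi$. Thus $\mu(e)=4$, and $\mu(\ell^2)=1$ for primitive
$\ell\in\LL$. Let $\varepsilon$ be the support function on $\Vor(4)$ with
$\varepsilon(e)=1$ and $\varepsilon(\ell^2)=0$.

Let $\DIGU$ be the boundary divisor of $\AIGU$, let $D_4$ be its pullback
to $\AVOR$, and let $E\subset\AVOR$ be the divisor belonging to~$e$. Then
\[
D_4=D_\mu,\qquad E=D_\varepsilon,
\]
because $p$ is unramified at a general point of each boundary divisor.
For the ray of $\ell^2$ this holds since $P_3/\pm\MM_3$ acts faithfully
on $\HH_3\times\CC^3$. An element of $\GL(4,\ZZ)$ that fixes the divisor
of $e$ pointwise has finite order and acts trivially on $\ZZ e$ and on
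$\MM/\ZZ e$, so it acts trivially on~$\MM$.

By Mumford \cite[\S1]{Mu}, $\Pic\cA_4\otimes\QQ=\QQ L$. Since $\cA_4$ has
only finite quotient singularities, every divisor class on a toroidal
compactification is a rational combination of $L$ and the boundary
divisors. So $L$ and $\DIGU$ span $\Pic\AIGU\otimes\QQ$, and $L$, $D_4$
and $E$ span $\Pic\AVOR\otimes\QQ$.

\begin{theorem}[Hulek and Sankaran]\label{main}
The nef cones of the two compactifications are
\begin{align*}
\Nef(\AIGU)&=\{aL-b\DIGU\mid b\ge0,\ a\ge12b\},\\
\Nef(\AVOR)&=\{aL-bD_4-cE\mid a\ge12b,\ b\ge2c\ge0\}.
\end{align*}
\end{theorem}

\section{A criterion for nefness}\label{criterionsection}

In this section $g$ and $\Sigma$ are arbitrary. For a primitive
sublattice $N\subset\ZZ^g$, with real span~$N_\RR$, and for $q\in\Omega$,
put
\[
(q/N)(\xi)=\min_{\eta\in N_\RR}q(\xi+\eta),\qquad
I_N(q)=\int_{N_\RR/N}\ \inf_{n\in N}q(\xi+n)\,d\xi ,
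\]
where $d\xi$ has total mass~$1$. The form $q/N$ has kernel
$N_\RR+\ker q$, so it lies in~$\Omega$. Both $q/N$ and $I_N(q)$ are
homogeneous of degree~$1$, increasing and superadditive in~$q$, since
they are built from infima of the linear functions $q\mapsto q(\xi)$.

A concave support function $\psi\ge0$ has the same three properties.
Indeed it is the minimum of the $\psi_\sigma$, which are non-negative on
$\Omega$ and therefore on all positive semidefinite forms. It follows
that $q\mapsto\psi(q/N)$ has these properties too.

\begin{theorem}\label{criterion}
Let $\psi\ge0$ be a concave rational support function and let $a\ge0$ be
rational. Suppose that
\begin{equation}\label{key}
\psi(q)\le aI_N(q)+\psi(q/N)
\end{equation}
for all $q\in\Omega$ and all primitive sublattices $N\subset\ZZ^g$. Then
$aL-D_\psi$ is nef on~$X$.
\end{theorem}

Neither the hypothesis nor the conclusion changes if we refine~$\Sigma$.
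For the proof we may therefore assume that $X$ is projective and that
$\Sigma$ is basic, so that $U$ is a manifold.

For $\tau\in\HH_h$ and $\xi,\eta\in\RR^h$ consider the theta constant
\[
\theta_{\xi,\eta}(\tau)=\sum_{n\in\ZZ^h}
\exp\big(\pi i\,{}^t(n+\xi)\tau(n+\xi)+2\pi i\,{}^t(n+\xi)\eta\big).
\]
Its absolute value depends only on $(\xi,\eta)$ modulo $\ZZ^{2h}$, and we
set
\[
\Phi(\tau)=\int_{\RR^{2h}/\ZZ^{2h}}\log|\theta_{\xi,\eta}(\tau)|
\,d\xi\,d\eta .
\]
For $h=0$ this means $\Phi=0$. For $h=1$ the triple product formula gives
$24\Phi=\log|\Delta|$, so $\Phi$ may be regarded as a substitute for the
discriminant.

\begin{lemma}\label{theta}
\begin{enumerate}
\item[(i)] $\Phi$ is plurisubharmonic and finite everywhere on~$\HH_h$.
\item[(ii)] $\Phi(\gamma\tau)=\Phi(\tau)+\frac12\log|\det J(\gamma,\tau)|$
for $\gamma\in\Symp(2h,\ZZ)$.
\item[(iii)] For each $\delta>0$ there is a constant $c_\delta$ such that
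$\Phi(\tau)\le-\pi I_{\ZZ^h}(q)+c_\delta$ whenever $q\ge0$ and
$\im\tau\ge q+\delta\mathbf 1_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the hypothesis of (iii), the triangle inequality gives
\[
|\theta_{\xi,\eta}(\tau)|\le
\exp\Big(-\pi\inf_n q(n+\xi)\Big)\sum_n\exp(-\pi\delta|n+\xi|^2).
\]
The sum is bounded in~$\xi$. Taking logarithms and integrating
proves~(iii).

For fixed $\tau$ we have
$|\theta_{\xi,\eta}(\tau)|=\exp(-\pi\,{}^t\xi(\im\tau)\xi)\,
|\theta(\tau,\tau\xi+\eta)|$, where $\theta(\tau,z)$ is Riemann's theta
function. This is a non-zero entire function of $z\in\CC^h$, so
$\log|\theta(\tau,z)|$ is locally integrable in $z$ and $\Phi(\tau)$ is
finite. The functions $\log|\theta_{\xi,\eta}|$ are upper semicontinuous,
satisfy the submean inequality on complex lines, and are locally
uniformly bounded above. By the theorems of Fatou and Fubini, $\Phi$
inherits the first two properties. This proves~(i).

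The theta transformation formula \cite[Chapter~II, \S5]{Ig2} says that
\[
|\theta_{\gamma\cdot(\xi,\eta)}(\gamma\tau)|
=|\det J(\gamma,\tau)|^{1/2}\,|\theta_{\xi,\eta}(\tau)|
\]
for all real $\xi$ and $\eta$, where
$(\xi,\eta)\mapsto\gamma\cdot(\xi,\eta)$ is an affine map with linear part
in $\Symp(2h,\ZZ)$. Such a map preserves the measure on
$\RR^{2h}/\ZZ^{2h}$, and (ii) follows.
\end{proof}

Let $\psi$ and $a$ be as in Theorem~\ref{criterion}. Fix $h$, write
$N=N_h$ and $Y=\im\tau$, and define a function on $\HH_g/\MM$ by
\begin{equation}\label{u}
u(\tau)=2a\,\Phi(\tau')-2\pi\,\psi(Y/N).
\end{equation}

\begin{proposition}\label{weight}
\begin{enumerate}
\item[(i)] $u(\gamma\tau)=u(\tau)+a\log|\det J(\gamma,\tau)|$ for
$\gamma\in P_h$.
\item[(ii)] For each maximal cone $\sigma$, the function
$u_\sigma=u+2\pi\psi_\sigma(Y)$ extends to a plurisubharmonic function
on~$U_\sigma$.
\item[(iii)] The extension is finite at every point with kernel~$N$.
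\end{enumerate}
\end{proposition}

\begin{proof}
(i) As a form on $\RR^g/N_\RR$, the matrix of $Y/N$ is the inverse of the
lower right block $B$ of~$Y^{-1}$. We have
$(\im\gamma\tau)^{-1}=JY^{-1}\,{}^t\bar J$ with $J=J(\gamma,\tau)$, so by
\eqref{parabolic} the element $\gamma$ replaces $B$ by $VB\,{}^tV$. Hence
it replaces $Y/N$ by a translate, and leaves $\psi(Y/N)$ unchanged. For
the first term of $u$, apply Lemma~\ref{theta}(ii) and~\eqref{parabolic}.

(ii) The second term of $u$ is a convex function of~$Y$, so $u_\sigma$ is
plurisubharmonic off the boundary. We show that it is locally bounded
above on~$U_\sigma$. Let $q_1,\dots,q_d$ be the basis of $\MM$ that
spans~$\sigma$. If $\tau=\sum z_jq_j$, then the $t_j=\exp(2\pi iz_j)$ are
coordinates on~$U_\sigma$. Take a point at which, say, exactly
$t_1,\dots,t_m$ vanish, and a closed polydisc in $U_\sigma$ of small
radius $\rho$ around it. For a point of the polydisc off the boundary put
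\[
q=\frac1{2\pi}\sum_{j\le m}\log\frac{\rho}{|t_j|}\;q_j\ \in\ \sigma .
\]
Then $Y-q$ is the imaginary part of a point of the polydisc with
$|t_1|=\dots=|t_m|=\rho$. It therefore stays in a compact set of positive
definite forms. By Lemma~\ref{theta}(iii), monotonicity and~\eqref{key},
\begin{align*}
u(\tau)&\le-2\pi\big(aI_N(q)+\psi(q/N)\big)+O(1)\\
&\le-2\pi\psi(q)+O(1)=-2\pi\psi_\sigma(Y)+O(1).
\end{align*}
A plurisubharmonic function on the complement of a divisor in a manifold
which is locally bounded above extends uniquely across the divisor, by
taking upper limits \cite[\S2.9]{Kl}. This proves~(ii).

(iii) Since $\psi\le\psi_\sigma$, we have
\[
u_\sigma(\tau)\ge2a\,\Phi(\tau')+2\pi\psi_\sigma(Y-Y/N).
\]
A point with kernel $N$ is the limit of a path $\tau+itq$ with
$\ker q=N_\RR$. Along this path $\tau'$ is constant and
$(Y+tq)/N=Y/N+tq$, so the right-hand side is a finite constant. The claim
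follows by upper semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Put $H=aL-D_\psi$ and let $f\colon C\to X$ be as in~(T1). Choose $h$ so
that $f$ maps all but finitely many points of $C$ into~$X_h$, and use
this $h$ in~\eqref{u}. For sufficiently divisible $k$, choose a rational
section $s$ of $kH$ such that the support $Z$ of its divisor does not
contain~$f(C)$. On $\HH_g$ the section $s$ is a meromorphic modular form
$F$ of weight~$ka$. In the natural trivialisation of $p^*(kH)$ on
$U_\sigma$ it is $F_\sigma=F\exp(-2\pi ik\psi_\sigma(\tau))$. Consider
\[
v=ku-\log|F|=ku_\sigma-\log|F_\sigma| .
\]
The second expression shows that $v$ extends, by upper limits, to a
plurisubharmonic function on $U\setminus p^{-1}(Z)$. The first shows that
$v$ is $P_h$-invariant on~$\HH_g$, so the pullback of the extension to
$W_h$ is $P_h$-invariant as well. By (T2) there is therefore a function
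$\bar v$ on $X_h\setminus Z$ with $\bar v(p(x))=v(x)$ whenever $x$ has
kernel~$N$. The function $w=\bar v\circ f$ is defined at all but finitely
many points of~$C$.

On a small disc around any point of $C$, lift $f$ to a map $\phi$ into
some~$U_\sigma$. After shrinking the disc, $\phi$ maps the punctured disc
into a single torus orbit. The kernel of that orbit has rank~$h$, and
after translating $\phi$ and $\sigma$ we may assume that it is~$N$. On
the punctured disc we then have
\[
w=k\,u_\sigma\circ\phi-\log|F_\sigma\circ\phi| .
\]
By Proposition~\ref{weight}, $u_\sigma\circ\phi$ is subharmonic on the
whole disc and is not identically~$-\infty$. Hence $w$ is integrable
on~$C$, and
\[
\frac i\pi\,\partial\bar\partial w+[\operatorname{div}f^*s]\ge0
\]
as currents on~$C$. The first term has integral zero, so
$\deg f^*(kH)\ge0$.
\end{proof}

The hypothesis of the criterion needs to be checked on very few forms.

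\begin{lemma}\label{rays}
Let $\psi\ge0$ be a concave support function with $\psi(\ell^2)=1$ for
primitive $\ell\in\LL$, and let $a=12$. If \eqref{key} holds whenever $q$
has rank at least $2$ and generates a ray of~$\Sigma$, then it holds for
all $q\in\Omega$.
\end{lemma}

\begin{proof}
On each cone the left side of \eqref{key} is linear, while the right side
is homogeneous and superadditive. So only $q=\ell^2$, with $\ell$
primitive, remains to be considered. If $\ell$ vanishes on $N$ then
$q/N=q$ and we are done. Otherwise $\ell$ induces a surjective
homomorphism $N_\RR/N\to\RR/\ZZ$, which preserves the measure, and
\[
I_N(\ell^2)\ge\int_{N_\RR/N}\operatorname{dist}(\ell(\xi),\ZZ)^2\,d\xi
=\int_{-1/2}^{1/2}x^2\,dx=\frac1{12}.\qedhere
\]
\end{proof}

\begin{remark}
The perfect cones are the cones over the faces of the convex hull of the
primitive squares~$\ell^2$. All their rays have rank~$1$, and the support
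function of the boundary divisor $D$ is concave. So
Theorem~\ref{criterion} and Lemma~\ref{rays} show that $12L-D$ is nef on
the perfect cone compactification of $\cA_g$ for every~$g$, as was first
proved in~\cite{SB}.
\end{remark}

\section{Structure of the Voronoi fan}\label{fan}

From now on $g=4$ and $\Sigma=\Vor(4)$. We need to know which support
functions are concave, and we need a lower bound for the right side of
\eqref{key} at $q=e$.

The twelve roots $y_i\pm y_j$, taken up to sign, fall into three
orthogonal \emph{frames} $\{y_i\pm y_j,\ y_k\pm y_l\}$, one for each way
of splitting $\{1,2,3,4\}$ into two pairs. The four squares from any
frame add up to~$e$, and roots from different frames have inner
product~$\pm1$. Let $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ be a choice of
one root from each frame. Let $\sigma_\alpha$ be the cone spanned by $e$
and the squares of the other nine roots, and define a linear function
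$T_\alpha$ on $\MM\otimes\RR$ by
\[
T_\alpha(\ell^2)=\tfrac14\big((\ell,\ell)+(\ell,\alpha_1)^2
+(\ell,\alpha_2)^2+(\ell,\alpha_3)^2\big).
\]

\begin{lemma}\label{cones}
The maximal cones of $\Vor(4)$ in $\Pi$ are the~$\sigma_\alpha$. Moreover
$T_\alpha\in\cT$, and $\varepsilon=T_\alpha-T_0$ on~$\sigma_\alpha$.
\end{lemma}

\begin{proof}
The function $T_\alpha-T_0$ takes the value $1$ on the three
$\alpha_i^2$ and $0$ on the other nine squares, and hence the value $1$
on~$e$. So the nine squares span a face of~$\Pi$. It is a facet, because
the linear span of these squares and $e$ contains the~$\alpha_i^2$.
Conversely, a facet contains at least nine of the twelve squares, and it
omits one from each frame since it does not contain the interior
point~$e$. By (V2) this proves the first statement, and the formula for
$\varepsilon$ holds on the generators of~$\sigma_\alpha$. These
generators form a basis of $\MM$ by~(V2), so $T_\alpha$ is integral. It
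is visibly positive definite.
\end{proof}

\begin{proposition}\label{concave}
The function $\psi=b\mu+c\varepsilon$ is concave if and only if
$b\ge2c\ge0$.
\end{proposition}

\begin{proof}
Since $\mu$ is concave, for sufficiency we need only treat
$\psi=2\mu+\varepsilon$. It is enough to check $\psi\le\psi_\sigma$ on
rays, that is, to show that $\psi_\sigma\ge2$ on primitive squares and
$\psi_\sigma\ge9$ on translates of~$e$. By (V1) and Lemma~\ref{cones} we
have $\psi_\sigma=T+T'$ with $T,T'\in\cT$, where either $T\ne T'$, or
$T=T'$ is the form of the root lattice~$\mathsf A_4$. The bound on
squares is now clear. Near a translate $e'$ of $e$ the function $\mu$ is
linear. So just one element of $\cT$ attains the minimum $\mu(e')=4$, and
it is a translate of~$T_0$. All the others are at least $5$ on~$e'$.
Hence $T(e')+T'(e')\ge4+5$.

Conversely, suppose that $\psi$ is concave, and take
$\alpha=(y_1-y_2,\,y_1-y_3,\,y_2-y_3)$. Then
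\begin{equation}\label{support}
\psi\le bT_0+c(T_\alpha-T_0)
\end{equation}
on~$\Omega$. Evaluating at $\alpha_1^2$ gives $b\le b+c$, so $c\ge0$. Next
consider the automorphism of $\LL$ given by the change of basis
\[
(y_1-y_2,\ y_2-y_3,\ y_3-y_4,\ y_3+y_4)\longmapsto
(y_1-y_4,\ 2y_4,\ y_3-y_4,\ y_2-y_4).
\]
It sends $y_1+y_2$ to $y_1+y_2+y_3+y_4$, and therefore sends $e$ to
\[
e'=(y_1-y_4)^2+(y_2-y_4)^2+(y_3-y_4)^2+(y_1+y_2+y_3+y_4)^2 .
\]
We find $T_0(e')=5$ and $T_\alpha(e')=4$. So \eqref{support} at $e'$ reads
$4b+c\le5b-c$, which is $b\ge2c$.
\end{proof}

\begin{proposition}\label{estimate}
For every non-zero primitive sublattice $N\subset\ZZ^4$,
\[
12I_N(e)+\mu(e/N)\ge4\cdot2^{1/4}>\tfrac92 .
\]
\end{proposition}

\begin{proof}
Let $h$ be the rank of $N$, let $r=4-h$, and let $d$ be the determinant
of $e$ on~$N$. Then $e/N$ has determinant $4/d$ on $\ZZ^4/N$.

For the first term we use the usual comparison with a ball
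(cf.\ \cite[Chapter~2]{CS}). Give $N_\RR$ the metric~$e$. Then $I_N(e)$
is the mean of the squared length over the Voronoi cell of~$N$, which has
volume~$\sqrt d$. Among sets of a given volume this mean is least for a
ball centred at~$0$, and for a ball of radius $R$ it is $hR^2/(h+2)$. If
$\omega_h$ is the volume of the unit ball, we obtain
\[
12I_N(e)\ge h(\kappa_hd)^{1/h},\qquad
\kappa_h=\Big(\frac{12}{h+2}\Big)^h\omega_h^{-2}.
\]

If $r>0$, then $\mu(e/N)$ is the trace of the product of the $r\times r$
matrix of $e/N$ with some positive definite half-integral matrix~$S$. The
form $S$ is at least $1$ on non-zero integral vectors. By the classical
values of Hermite's constant in dimension at most three
\cite[Chapter~1]{CS}, we have $\det S\ge\beta_r$, where $\beta_1=1$,
$\beta_2=\frac34$ and $\beta_3=\frac12$. The eigenvalues of the product
are positive, so the inequality of the means gives
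\[
\mu(e/N)\ge r(4\beta_r/d)^{1/r}.
\]

Put $\beta_0=1$, and note that $d=4$ if $r=0$. A second application of
the inequality of the means gives
\[
12I_N(e)+\mu(e/N)\ge4\,(4\kappa_h\beta_{4-h})^{1/4}.
\]
For $h=1,2,3,4$ the product $\kappa_h\beta_{4-h}$ equals
\[
\frac12,\qquad\frac{27}{4\pi^2},\qquad\frac{972}{125\pi^2},\qquad
\frac{64}{\pi^4},
\]
and each of these is at least $\frac12$ because $\pi^2<10$. Finally
$(9/8)^4<2$.
\end{proof}

\section{Proof of the main theorem}\label{mainsection}

A class on $\AIGU$ is nef if and only if its pullback to $\AVOR$ is nef.
So the first statement of Theorem~\ref{main} is the case $c=0$ of the
second. We write
\[
H=aL-bD_4-cE=aL-D_\psi,\qquad\psi=b\mu+c\varepsilon .
\]

\subsection{The inequalities are necessary}

Suppose that $H$ is nef. Let $\sigma$ and $\sigma'$ be maximal cones with
a common facet, and let $q$ be the primitive generator of $\sigma'$
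outside~$\sigma$. The facet contains positive definite forms, so the
closure of its torus orbit is a projective line contained in~$U$. On this
line $p^*L$ is trivial, and $-p^*D_\psi$ has degree
$\psi_\sigma(q)-\psi(q)$, as one sees by adding the divisor of
$\exp(2\pi i\psi_\sigma(\tau))$. Thus $\psi$ is concave across every
facet. It is therefore concave on the convex set of positive definite
forms. The inequalities $\psi\le\psi_\sigma$ then extend to $\Omega$ by
linearity on each maximal cone. By Proposition~\ref{concave},
$b\ge2c\ge0$.

For fixed $\tau_0\in\HH_3$, the map
$z\mapsto\operatorname{diag}(\tau_0,z)$ induces a map from the
compactified modular curve of level~$1$ to~$\AVOR$. The pullback of $L$
has degree~$\frac1{12}$. Only the cusp maps to the boundary. It lies on
the orbit of the ray through $\operatorname{diag}(0,0,0,1)$, whose
equation $\exp(2\pi iz)$ is a local parameter at the cusp. So the
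pullback of $H$ has degree $a/12-b$, and $a\ge12b$.

\subsection{The inequalities are sufficient}

The cone defined by $a\ge12b$ and $b\ge2c\ge0$ is spanned by $L$, which is
nef, and by the two classes $12L-D_\psi$ with $\psi=\mu$ and
$\psi=\mu+\frac12\varepsilon$. Both functions are non-negative and take
the value $1$ on primitive squares, and both are concave by
Proposition~\ref{concave}. By Lemma~\ref{rays} and invariance under
translation, it remains to check \eqref{key} for $a=12$, $q=e$ and
all~$N$. For $N=0$ it is an equality. For $N\ne0$,
Proposition~\ref{estimate} gives
\[
\psi(e)\le\tfrac92<12I_N(e)+\mu(e/N)\le12I_N(e)+\psi(e/N).
\]
So both classes are nef by Theorem~\ref{criterion}, and
Theorem~\ref{main} is proved.\qed

\end{document}
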